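\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.75]{geometry}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{unthm}{Theorem}
\newtheorem*{uncon}{Conjecture}
\newtheorem*{unque}{Question}
\theoremstyle{definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\df}[1]{\emph{#1}}

\begin{document}

\title{The flip problem for digon-free arrangements of pseudocircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Felsner and Scheucher: any two digon-free
arrangements of $n$ pairwise intersecting pseudocircles are joined by a
sequence of triangle flips in which no digon ever appears. We also prove
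this within the class of cylindrical arrangements, which answers a question
of Alves Radtke, Felsner, Obenaus, Roch, Scheucher and Vogtenhuber. Both
results follow from a reduction of an arbitrary intersecting arrangement to
an arrangement of great-pseudocircles by flips that create no digons. The
reduction extends the one which Dobbins, Holmsen and Hubard found for the
support curves of non-crossing convex bodies.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The homotopy theorem}
A triangular cell in an arrangement of curves can be \emph{flipped} by
pushing one of its three curves over the crossing of the other two. In 1956
Ringel showed that for pseudolines this single move is enough to reach every
arrangement.

\begin{unthm}[Ringel \cite{ringel}]
Any two simple arrangements of $n$ pseudolines in the Euclidean plane are
related by a sequence of flips of bounded triangles.
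\end{unthm}

The \emph{flip graph} of a class of arrangements has the isomorphism types
in the class as its vertices, two being adjacent when they differ by one
flip. Ringel's theorem says that for pseudolines this graph is connected.
The same is true when one unbounded cell is marked, that is, for wiring
diagrams \cite{felweil}. See \cite{OM} for the role of this theorem in the
theory of oriented matroids.

\subsection{Pseudocircles}
The study of pseudocircles goes back to Gr\"unbaum \cite{grunbaum}. In this
paper an \df{arrangement} is a family of $n\geq3$ simple closed curves on
the sphere such that any two meet in exactly two points, where they cross,
and no three have a common point. (These are usually called simple
intersecting arrangements of pseudocircles.) Two arrangements are isomorphic
if their cell decompositions of the sphere are homeomorphic. A cell with two
edges is a \df{digon} and a cell with three edges is a \df{triangle}.

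There are two arrangements of three curves. Following \cite{FScirc}, we call
a triple \df{Krupp} if it looks like three great circles, and \df{NonKrupp}
otherwise (Figure~\ref{fig:triples}). An arrangement is \df{great} if all
its triples are Krupp. Great arrangements are the double covers of
projective pseudoline arrangements, so they are governed by Ringel's
theorem. The general case was settled much later.

\begin{unthm}[Alves Radtke et al.\ \cite{flips}]
The flip graph of all arrangements of $n$ pseudocircles is connected.
\end{unthm}

\subsection{Digon-free arrangements}
Pseudolines form no digons, and the arrangements of pseudocircles that share
this property have been studied since Gr\"unbaum's conjecture on their number
of triangles \cite{grunbaum,SH,FStri}. Felsner and Scheucher proved that the
flip graph of digon-free arrangements of $n$ true \emph{circles} is
connected \cite[Section 8.4]{FScirc}. Their argument is geometric, and they
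conjectured that the geometry is not needed.

\begin{uncon}[Felsner--Scheucher {\cite[Conjecture 8.6]{FScirc}}]
For every $n$, the flip graph of digon-free arrangements of $n$
pseudocircles is connected.
\end{uncon}

The flip sequences of \cite{flips} pass through arrangements with digons, so
they do not decide this conjecture.

\subsection{Cylindrical arrangements and convex bodies}
An arrangement is \df{cylindrical} if there are two points, called
\df{poles}, which are separated by every curve. The flip graph of
cylindrical arrangements is also shown to be connected in \cite{flips},
where the digon-free case is left open.

\begin{unque}[Alves Radtke et al.\ \cite{flips}]
Is the flip graph of digon-free cylindrical arrangements of $n$
pseudocircles connected?
\end{unque}

Cylindrical arrangements arise from convex geometry. For a generic family of
plane convex bodies in which each pair has exactly two common supporting
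tangents, the graphs of the support functions form such an arrangement.
Dobbins, Holmsen and Hubard used the following fact to reduce the
Erd\H{o}s--Szekeres problem for these families to the one for pseudolines.
(They call Krupp triples \emph{orientable}.)

\begin{unthm}[Dobbins--Holmsen--Hubard \cite{DHH}]
If every three of the bodies are in convex position, then the arrangement of
support curves can be made great by repeatedly flipping triangles whose
three curves form a NonKrupp triple.
\end{unthm}

A flip of this kind never creates a digon, so the theorem suggests a route
to the conjecture. However, it does not survive the removal of the convexity
hypothesis. As pointed out in \cite{flips}, the arrangement
$\mathcal N_6^2$ of \cite{FScirc} is digon-free and not great, yet each of
its triangles is bounded by a Krupp triple.

The table shows what was known about the connectivity of these flip graphs.

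\begin{center}
\begin{tabular}{lccc}
\toprule
 & circles & pseudocircles & cylindrical pseudocircles\\
\midrule
digons allowed & connected \cite{flips} & connected \cite{flips} & connected \cite{flips}\\
digon-free & connected \cite{FScirc} & conjectured & open\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Our results}
We settle the two remaining entries.

\begin{theorem}\label{thm:connected}
For every $n\geq3$, the flip graph of digon-free arrangements of $n$
pseudocircles is connected, and so is the flip graph of digon-free
cylindrical arrangements of $n$ pseudocircles.
\end{theorem}

This is a consequence of a statement about all arrangements.

\begin{theorem}\label{thm:reduce}
Every arrangement can be transformed into a great arrangement by a sequence
of flips none of which creates a digon. If the arrangement is cylindrical
and a pair of poles is given, then the sequence can be chosen so that no
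flipped triangle contains a pole.
\end{theorem}

The plan is that of \cite{DHH}: we flip towards a pseudoline arrangement
while keeping one feature under control. There the feature is convex
position, and here it is the set of digons. We begin by flipping NonKrupp
triangles until none is left. At that point a counting argument yields a
curve $f$ whose deletion creates at most one new digon. The other curves can
be made great by induction, and $f$ turns out to be mobile enough to step
aside before each of the flips this requires. This is the stage at which
Krupp triples may be lost. Once the other curves are great, NonKrupp
triangles reappear along $f$, and flipping them completes the reduction.

The proof occupies Section~\ref{sec:proof}, except for the counting
argument, which is given in Section~\ref{sec:count}. The count rests on the
recent solution of Gr\"unbaum's digon conjecture by Ackerman, Dam\'asdi,
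Keszegh, Pinchasi and Raffay \cite{digons}, and we need their bound together
with its sharp constant. Section~\ref{sec:further} treats arrangements with
a bounded number of digons.

\begin{remark}
In \cite{flips} cylindrical arrangements are drawn in the plane, all curves
surround a common point, and only bounded triangles are flipped. Taking that
point and the point at infinity as poles, our proof of
Theorem~\ref{thm:connected} applies in this setting as well.
\end{remark}

\section{Proof of Theorems \ref{thm:connected} and \ref{thm:reduce}}
\label{sec:proof}

\subsection{Triples and flips}
We treat the two assertions of Theorem~\ref{thm:reduce} together. From now
on an arrangement $\A$ comes either with no poles, or with a fixed pair of
poles lying in two of its cells. We write $\A-f$ for the family obtained by
deleting the curve $f$; it has the same poles.

Each curve has two \df{sides} and carries $2(n-1)$ vertices. Two curves
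\df{bound} four \df{lenses}, the components of the complement of their
union. Two of these lenses are \df{opposite} if both curves separate them.
Likewise, two of the four cells at a vertex are \df{opposite} if both curves
through the vertex separate them. The next facts can be read off from
Figure~\ref{fig:triples}.

\begin{obs}\label{obs:triples}
Consider the arrangement formed by three curves $a,b,c$.
\begin{enumerate}
\item If the triple is Krupp, then $a$ separates the two crossings of $b$ and
$c$, and it meets each of their lenses in a single arc, cutting it into two
triangles. Along each curve, the crossings with the other two alternate.
\item If the triple is NonKrupp, then its cells are three digons, three
quadrilaterals and two triangles. We call these two triangles its
\df{zones}. The curve $a$ misses one lens of $b$ and $c$, cuts the opposite
lens into the two zones and a quadrilateral, and cuts a digon off each of the
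other two lenses. Both crossings of $b$ and $c$ lie on the same side of $a$
as the zones. No cell is separated from a zone by all three curves.
\end{enumerate}
\end{obs}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\foreach \a in {90,210,330} {\draw (\a:.55) circle (1);}
\begin{scope}[xshift=4.2cm]
\foreach \a in {90,210,330} {\draw (\a:.88) circle (.8);}
\end{scope}
\begin{scope}[xshift=8.4cm]
\draw (-1.3,-.5) parabola bend (0,.5) (1.3,-.5);
\draw (-1.3,.5) parabola bend (0,-.5) (1.3,.5);
\draw[blue,thick] (0,-1)--(0,1);
\draw[->] (1.7,0)--(2.3,0);
\end{scope}
\begin{scope}[xshift=12.4cm]
\draw (-1.3,-.5) parabola bend (0,.5) (1.3,-.5);
\draw (-1.3,.5) parabola bend (0,-.5) (1.3,.5);
\draw[blue,thick] (1.15,-1)--(1.15,1);
\end{scope}
\end{tikzpicture}
\caption{\textbf{Left:} A Krupp triple and a NonKrupp triple. The zones of
the latter are the central cell and the outer cell. \textbf{Right:} Flipping
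one triangle of a split lens creates a digon.}
\label{fig:triples}
\end{figure}

A triangle of $\A$ is bounded by three distinct curves, and we call it Krupp
or NonKrupp according to this triple. Flipping it changes the type of this
triple and of no other. The three cells sharing an edge with the triangle
lose an edge, and the three cells opposite to it at a vertex gain one. All
other cells are unaffected. We always carry out a flip within a small
neighbourhood of the triangle. If the triangle has an edge on $f$, we can do
so by moving only $f$, and we then speak of a \df{flip of $f$}. It leaves
$\A-f$ unchanged and transfers one vertex of $\A-f$ from one side of $f$ to
the other.

\begin{obs}\label{obs:adjacent}
A digon shares no edge with another digon or with a triangle. If two
triangles share an edge on a curve $a$, then they are bounded by the same
Krupp triple $\{a,b,c\}$, and together they form a lens of $b$ and $c$ which
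is met only by $a$.
\end{obs}

Indeed, in a cell adjacent to a digon, the two edges next to the common edge
lie on the same curve. This is impossible in a triangle, and in a digon it
would force $n=2$. For the second statement, let $b$ and $c$ be the curves
which cross $a$ at the ends of the common edge. Each triangle has its third
vertex on $b\cap c$, so $a$ separates the two crossings of $b$ and $c$.

A lens of this kind is said to be \df{split} by $a$, and a triangle is
\df{blocked} if it belongs to a split lens. Thus a flip creates a digon
exactly when the triangle is blocked. A triangle, and also its flip, is
\df{admissible} if the triangle is not blocked and contains no pole.
Theorem~\ref{thm:reduce} asks for a sequence of admissible flips ending in a
great arrangement. Observations \ref{obs:triples}(2) and \ref{obs:adjacent}
give the following.

\begin{obs}\label{obs:nonkrupp}
Every NonKrupp triangle is admissible, and flipping it lowers the number of
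NonKrupp triples by one.
\end{obs}

\subsection{Review of great arrangements}\label{sec:great}
A great arrangement is isomorphic to the double cover of a simple projective
pseudoline arrangement \cite{OM,FScirc}. Its cells come in antipodal pairs,
and two points are separated by all curves exactly when they lie in
antipodal cells. Given such a pair of cells, the arrangement can be drawn as
the double cover of a wiring diagram with these two cells at the top and the
bottom. Great arrangements have no digons, by
Observation~\ref{obs:triples}(1).

\begin{lemma}\label{lem:great}
For $n\geq4$, any two great arrangements of $n$ curves, both with poles or
both without, are related up to isomorphism by admissible flips.
\end{lemma}

\begin{proof}
If no poles are given we choose some. By Ringel's theorem it is enough to
realize the flip of a bounded triangle in the wiring diagram. This triangle
lifts to two antipodal triangles with no common vertex, and neither contains
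a pole. A great arrangement with $n\geq4$ has no split lens, since every
lens is met by all the $n-2$ other curves. So the first of the two triangles
is admissible. Once it has been flipped, the second is NonKrupp and hence
admissible too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected} from Theorem \ref{thm:reduce}]
For $n=3$ the Krupp triple is the only digon-free arrangement. For $n\geq4$,
join each of the two given arrangements to a great one by
Theorem~\ref{thm:reduce}, and join these by Lemma~\ref{lem:great}. No digon
is ever created. In the cylindrical case no curve passes over a pole, so all
arrangements on the way are cylindrical.
\end{proof}

\subsection{Zones}
The last stage of the reduction is a variant of the search for an empty zone
in \cite{DHH}. As there, we first find a zone with one uncrossed side and
then shrink it.

\begin{lemma}\label{lem:zone}
Suppose that every NonKrupp triple of $\A$ contains the curve $f$, and that
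there is at least one such triple. Then $\A$ has a NonKrupp triangle with an
edge on $f$.
\end{lemma}

\begin{proof}
Fix a NonKrupp triple, and let $E$ be the side of $f$ containing its zones.
Every other curve meets $E$ in one arc, its \emph{chord}. If the chords of
$g$ and $h$ cross twice, then $\{f,g,h\}$ is NonKrupp and has both zones in
$E$. Such a zone has a \emph{base} on $f$ and two \emph{legs}. Each leg runs
from an end of one chord to its first crossing with the other chord, and
each of the four ends lies on one of the two zones. Call a leg \emph{clear}
if no curve crosses its interior.

Let $k$ be a curve other than $f,g,h$. As $\{g,h,k\}$ is Krupp, $k$ crosses
the chord of $g$ exactly once between its two crossings with $h$. Hence:
\begin{itemize}
\item[(i)] the chord of $k$ crosses the chord of $g$;
\item[(ii)] $k$ crosses a leg on $g$ at most once, and if it does, then the
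chords of $g$ and $k$ cross twice.
\end{itemize}
The same holds with $g$ and $h$ interchanged.

Take any leg of a zone in $E$, say on $g$, and follow it from the base to
the first vertex, where $g$ crosses some curve $k$. The chords of $g$ and
$k$ cross twice, by (ii) if $k\neq h$. So the segment we have followed is a
clear leg of a zone of $\{f,g,k\}$.

Now let $Z$ be minimal under inclusion among the zones in $E$ with a clear
leg. Say its legs lie on $g$ and $h$, and the one on $g$ is clear. Suppose
the leg on $h$ is not clear, and let $k$ be the first curve to cross it,
counting from the base. By (ii), this crossing is the only point where $k$
meets the legs of $Z$. So $k$ meets $Z$ in a single arc, which leads from
that crossing to the base. This arc cuts off from $Z$ a triangular cell of
the triple $\{f,h,k\}$. By (ii) the triple is NonKrupp, and we have found a
smaller zone with a clear leg, a contradiction.

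Thus both legs of $Z$ are clear. A chord meeting $Z$ would have to stay
inside $Z$, contrary to (i). So $Z$ is a cell of $\A$.
\end{proof}

\subsection{Tight lenses and loose curves}
A lens is \df{tight} if it is a digon of $\A$ or is split. Each of the two
arcs bounding a tight lens has at most one vertex in its interior. The
following bound is proved in Section~\ref{sec:count}.

\begin{theorem}\label{thm:count}
An arrangement of $n\geq4$ curves has at most $2n-2$ tight lenses.
\end{theorem}

Let $n\geq4$. A \df{pin} of a curve $f$ is a digon of $\A-f$ which contains
no digon of $\A$, and $f$ is \df{loose} if it has at most one pin. Every
lens split by $f$ is a pin of $f$, so a loose curve splits at most one lens.

\begin{lemma}\label{lem:loose}
If $n\geq4$ and $\A$ has no NonKrupp triangle, then $\A$ has a loose curve.
\end{lemma}

\begin{proof}
Let $Q$ be a pin of $f$, bounded by $b$ and $c$. Then $f$ meets $Q$ and no
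other curve does. If $\{f,b,c\}$ were NonKrupp, then by
Observation~\ref{obs:triples}(2) the lens $Q$ would contain a digon or a
NonKrupp triangle of $\A$. So the triple is Krupp and $Q$ is split by $f$.
By Theorem~\ref{thm:count}, the $n$ curves have at most $2n-2$ pins in
total.
\end{proof}

The digons along a curve all lie on the same side of it \cite{FStri}. For
tight lenses this is true with one exception.

\begin{lemma}\label{lem:sides}
Let $n\geq4$. Suppose $f$ bounds a tight lens $L$ with $g$ and a tight lens
$L'$ with $h$, and that $L$ and $L'$ lie on different sides of $f$. Then
$L$ is split by $h$, $L'$ is split by $g$, and $f$ bounds no other tight
lens. Moreover, $f$ splits a lens of $g$ and $h$ which consists of a
triangle of $L$ and a triangle of $L'$.
\end{lemma}

\begin{proof}
Two curves bound at most one tight lens. Otherwise the boundaries of two
such lenses would cover one of the curves, which would then carry at most
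four vertices. In particular $g\neq h$.

The part of $g$ on one side of $f$ is an arc bounding $L$, and the part of
$h$ on the other side is an arc bounding $L'$. Each crossing of $g$ and $h$
lies on one of these two arcs, and each arc has room for only one. So $h$
splits $L$ and $g$ splits $L'$. If $f$ bounded a further tight lens with a
curve $k$, say on the side of $L$, the same argument would show that $k$
splits $L'$. Then $k=g$, which we have excluded.

Finally, the middle vertex of the arc of $f$ bounding $L$ lies on $h$, so it
is an end of the arc of $f$ bounding $L'$. These two arcs therefore share an
edge, which has a triangle of $L$ on one side and a triangle of $L'$ on the
other.
\end{proof}

\subsection{Lifting flips}
Call $\A$ \df{reduced} if no sequence of admissible flips lowers its number
of digons. Every arrangement can be made reduced by admissible flips, and it
remains reduced under all further ones. The induction step is provided by
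the next lemma.

\begin{lemma}\label{lem:lift}
Let $\A$ be reduced with $n\geq4$, let $f$ be a loose curve, and let
$\Delta$ be an admissible triangle of $\A-f$. Then some sequence of
admissible flips of $f$ leads to an arrangement in which $\Delta$ is an
admissible triangle. After $\Delta$ has been flipped, $f$ is still loose.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:reduce}]
We use induction on $n$. For $n=3$, the arrangement is either great or
becomes so when a zone is flipped. Let $n\geq4$. Make $\A$ reduced, and then
flip NonKrupp triangles as long as there are any. By
Observation~\ref{obs:nonkrupp} these flips are admissible and the process
stops. Lemma~\ref{lem:loose} now gives a loose curve $f$.

By induction, $\A-f$ can be made great by admissible flips. Applying
Lemma~\ref{lem:lift} to each of them in turn, we reach by admissible flips
of $\A$ an arrangement in which $\A-f$ is great. If $\A$ is not yet great,
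Lemma~\ref{lem:zone} supplies a NonKrupp triangle with an edge on $f$.
Flipping it keeps $\A-f$ great and lowers the number of NonKrupp triples, so
after finitely many such flips we are done.
\end{proof}

To prove Lemma~\ref{lem:lift} we use two known facts about sweeping.

\begin{enumerate}
\item[(S1)] \emph{On each side of each curve of an arrangement there are at
least two cells which have an edge on that curve and are digons or
triangles.} This is due to Snoeyink and Hershberger \cite{SH}; see also
\cite{FStri}.
\item[(S2)] \emph{Let $Q$ be a lens bounded by arcs $H$ and $H'$, and suppose
that every arc in which another curve meets $Q$ joins $H$ to $H'$. If $Q$
has a vertex in its interior, then $Q$ contains a triangle with an edge on
$H$ whose third vertex is interior to $Q$.} This is established in the proof
of the sweeping lemma for lenses in \cite{flips}. It is shown there that the
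arcs, directed from $H$ to $H'$, form an acyclic graph, and each source
gives such a triangle.
\end{enumerate}

The first claim says that a loose curve can always advance away from a tight
lens.

\begin{claim}\label{cl:push}
Let $n\geq4$, let $f$ be loose, and suppose $f$ bounds a tight lens $L$. Let
$F$ be the side of $f$ containing $L$. Then some admissible triangle lies
outside $F$ and has an edge on $f$.
\end{claim}

\begin{proof}
Let $g$ be the other curve bounding $L$. Call a cell \emph{outer} if it lies
outside $F$ and has an edge on $f$. A blocked outer triangle belongs to a
lens which is either split by $f$, or bounded by $f$ and outside $F$. We
first find an outer triangle $U$ which is not blocked.

Suppose $f$ bounds no tight lens outside $F$. Then there is no outer digon.
Since $f$ splits at most one lens, at most one outer triangle is blocked,
and (S1) gives $U$.

Suppose instead that $f$ bounds a tight lens $L'$ outside $F$, with a curve
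$h$. By Lemma~\ref{lem:sides} there is again no outer digon, and the only
lens split by $f$ has its outer triangle in $L'$. So the blocked outer
triangles are exactly the two triangles of $L'$. By (S1), the arrangement
$\A-h$ has two outer cells which are digons or triangles. The part of $h$
outside $F$ bounds $L'$, so it passes through only two cells of $\A-h$. One
of these shares an edge with $L$, which is a digon of $\A-h$, and by
Observation~\ref{obs:adjacent} it is neither a digon nor a triangle. Hence
$h$ misses one of the two cells given by (S1). That cell is an outer
triangle of $\A$ with no edge on $h$, and we take it as $U$.

In both cases we have also seen that
\begin{equation}\tag{$*$}\label{eq:consecutive}
\text{any two blocked outer triangles have consecutive edges on $f$.}
\end{equation}

If $U$ contains no pole, we are done. Suppose it contains one. Since $U$ is
an unblocked triangle, it shares no edge with a cell of $L$, and so it lies
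in the lens of $f$ and $g$ opposite to $L$. The other pole therefore lies in
$L$, in a cell with an edge $e$ on $f$. Let $e'$ be the edge of $U$ on $f$.
Choose an interior point on each of $e$ and $e'$. Every curve other than $f$
separates these two points, because it separates the poles. So the points
divide $f$ into two arcs $H_1$ and $H_2$, each crossed exactly once by every
other curve.

Add an auxiliary curve close to $f$ which crosses $f$ at the two chosen
points, runs outside $F$ along $H_2$, and runs inside $F$ along $H_1$. One
of its lenses with $f$ is bounded by $H_1$ and the copy of $H_2$, and covers
all of the outside of $F$ except for a thin strip. This lens contains the
third vertex of $U$, and every other curve crosses it in one arc joining its
two boundary arcs. By (S2), $\A$ has an outer triangle $U_1$ whose edge on
$f$ is contained in $H_1$. Symmetrically, it has an outer triangle $U_2$
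whose edge on $f$ is contained in $H_2$. Both triangles differ from $U$ and
lie outside $F$, so neither contains a pole. Their edges are separated on
$f$ by $e$ and $e'$, so by \eqref{eq:consecutive} one of them is not
blocked.
\end{proof}

\begin{claim}\label{cl:stay}
Let $\A$ be reduced with $n\geq4$, and let $f$ be loose.
\begin{enumerate}
\item The curve $f$ stays loose under an admissible flip of $f$, and under
the flip of a triangle which is admissible both in $\A$ and in $\A-f$.
\item No digon of $\A$ has an edge on $f$.
\end{enumerate}
\end{claim}

\begin{proof}
An admissible flip creates no digon, and as $\A$ is reduced it destroys
none. So the flipped triangle has no vertex in common with a digon, and all
digons of $\A$ stay where they are. In the first case of (1), $\A-f$ does
not change. In the second case, each digon of $\A-f$ is either destroyed or
left in place, and no new one appears. Either way $f$ gains no pin.

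For (2), suppose a digon lies along $f$ on the side $F$. By
Claim~\ref{cl:push} there is an admissible flip of $f$ which adds a vertex
of $\A-f$ to $F$. Afterwards $\A$ is reduced, $f$ is loose, and the digon is
still there. We could repeat this forever, but $\A-f$ has only finitely many
vertices.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
By a \emph{position} we mean an arrangement obtained from $\A$ by admissible
flips of $f$. By Claim~\ref{cl:stay}, in every position $f$ is loose and
bounds no digon. It is enough to find a position in which $f$ misses
$\Delta$. Indeed, $\Delta$ is then a cell containing no pole. A triangle
sharing an edge with it would be bounded by the same three curves, and so
would block $\Delta$ already in $\A-f$. Hence $\Delta$ is admissible, and by
Claim~\ref{cl:stay} flipping it keeps $f$ loose.

Assume, for a contradiction, that $f$ meets $\Delta$ in every position. An
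arc of $f$ in $\Delta$ with both ends on the same edge of $\Delta$ would cut
off a digon. So each arc cuts off a corner of $\Delta$, and the arc nearest
to a given corner cuts off a triangular cell. We call this cell a
\emph{corner triangle}. It contains no pole, and flipping it removes one arc
of $f$ from $\Delta$. By our assumption, some position must then have a
blocked corner triangle.

Choose a position and a blocked corner triangle $T$ such that
\begin{itemize}
\item[(a)] the side $F$ of $f$ containing $T$ contains as many vertices of
$\A-f$ as possible, and
\item[(b)] subject to (a), $f$ has as few arcs in $\Delta$ as possible.
\end{itemize}
Let $x,y,z$ be the curves bounding $\Delta$. Let $v$, $w$, $u$ be its
corners, lying on $x\cap y$, $y\cap z$, $x\cap z$ respectively, where $v$ is
the corner belonging to $T$.

A corner triangle never belongs to a lens split by $f$, because such a lens
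is a digon of $\A-f$, whereas the cell of $\A-f$ containing it is $\Delta$.
By symmetry we may therefore assume that $T$ and a triangle $T'$ form a lens
$L$ of $f$ and $y$ which is split by $x$. The arc of $f$ bounding $L$ has
three consecutive vertices $p\in y$, $r\in x$ and $p'\in y$, where $p$ and
$r$ belong to $T$. See Figure~\ref{fig:lift}. These account for both
crossings of $f$ with $y$ and for one crossing with $x$. So $f$ has at most
one further arc $\beta$ in $\Delta$, and if $\beta$ exists, it cuts off the
corner $u$ and this corner lies in $F$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,font=\footnotesize]
\fill[gray!15] (0,0)--(4,0)--(1.5,2.6)--cycle;
\draw (-1.8,0)--(5.4,0) node[right]{$y$};
\draw (-.5,-.87)--(1.8,3.12) node[above]{$x$};
\draw (1.1,3.02) node[above]{$z$}--(4.9,-.94);
\draw[thick,blue] (-1,-.7) node[below]{$f$}--(-1,0) arc (180:0:1)
  .. controls (1,-.6) and (3,-.6) .. (5.3,-.6);
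\draw[thick,blue,dashed] (.8,2.2) .. controls (1.2,1.75) and (1.9,1.75) ..
  (2.4,2.2) node[right]{$\beta$};
\node at (.58,.3) {$T$}; \node at (-.3,.45) {$T'$};
\node at (3,-.27) {$U$}; \node at (2.1,.9) {$\Delta$};
\node at (.15,-.22) {$v$}; \node at (4.15,.2) {$w$}; \node at (1.85,2.6) {$u$};
\node at (1.2,.2) {$p$}; \node at (-1.25,.22) {$p'$}; \node at (.4,1.15) {$r$};
\begin{scope}[xshift=8.8cm]
\fill[gray!15] (0,0)--(4,0)--(1.5,2.6)--cycle;
\draw (-1.8,0)--(5.4,0) node[right]{$y$};
\draw (-.5,-.87)--(1.8,3.12) node[above]{$x$};
\draw (1.1,3.02) node[above]{$z$}--(4.9,-.94);
\draw[thick,blue] (-1,-.7) node[below]{$f$}--(-1,0) arc (180:60:1)
  .. controls (1.2,.5) and (4.2,1.2) .. (4.8,0)--(5.1,-.6);
\draw[thick,blue,dashed] (.8,2.2) .. controls (1.2,1.75) and (1.9,1.75) ..
  (2.4,2.2) node[right]{$\beta$};
\node at (2,.95) {$\alpha$};
\node at (.15,-.22) {$v$}; \node at (3.85,-.22) {$w$}; \node at (1.85,2.6) {$u$};
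\end{scope}
\end{tikzpicture}
\caption{\textbf{Left:} The blocked corner triangle $T$, with $U$ as in
Case~1. The arc $\beta$ may be absent. \textbf{Right:} After $U$ is flipped,
$f$ can leave $\Delta$ over the corner $u$.}
\label{fig:lift}
\end{figure}

By Claim~\ref{cl:push} there is an admissible triangle $U$ outside $F$ with
an edge on $f$. Flipping $U$ adds a vertex to $F$. If $U$ had no vertex in
common with $T$ or $T'$, then $T$ would remain a blocked corner triangle,
contrary to (a). On the other hand, $U$ is not blocked, so it shares no edge
with $T$ or $T'$. As $U$ lies outside $F$, only two possibilities remain.

\smallskip
\emph{Case 1: $U$ is opposite to $T$ at $p$.} The edge of $U$ on $y$ runs
from $p$ to $w$, so the flip of $U$ moves $f$ over $w$. The arc of $f$ which
bounded $T$ becomes an arc $\alpha$ cutting off the corner $u$, and $f$ now
has four consecutive vertices on $y,x,z,y$, the middle two being the ends of
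$\alpha$.

If $\beta$ exists, it lies between $\alpha$ and $u$. Then $f$ meets one lens
of $x$ and $z$ in two arcs, so $\{f,x,z\}$ is NonKrupp. The corner triangle
cut off by $\beta$ is therefore admissible, and we flip it. This does not
disturb the four consecutive vertices.

Now $\alpha$ is the only arc in $\Delta$. Its corner triangle is bounded by
$f,x,z$. If this triangle were blocked, it would belong to a split lens
bounded by $f$, and one of the two vertices next to $\alpha$ on $f$ would
lie on $x$ or $z$. But both lie on $y$. So we may flip the corner triangle,
after which $f$ misses $\Delta$, a contradiction.

\smallskip
\emph{Case 2: $U$ is opposite to $T'$ at $p'$.} The flip of $U$ moves $f$
over the neighbour of $v$ on $y$ which is different from $w$. This is not a
corner of $\Delta$, as $y$ carries at least four vertices of $\A-f$. Also,
$U$ has no vertex in common with $T$, as $f$ carries at least six vertices.
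So after flipping $U$, the arcs in $\Delta$ are as before and $T$ is still a
corner triangle. Since $F$ has gained a vertex, (a) shows that $T$ is no
longer blocked. We flip $T$. This removes $v$ from $F$, so the number of
vertices in $F$ returns to the maximum in (a).

By assumption $f$ still meets $\Delta$. So $\beta$ exists and is now the
only arc in $\Delta$, and its corner triangle lies in $F$. By (b) this
triangle is not blocked. After flipping it, $f$ misses $\Delta$, which is
again a contradiction.
\end{proof}

\section{The upper bound for tight lenses}\label{sec:count}

It remains to prove Theorem~\ref{thm:count}. We deduce it from the solution
of Gr\"unbaum's digon conjecture.

\begin{unthm}[Ackerman--Dam\'asdi--Keszegh--Pinchasi--Raffay \cite{digons}]
An arrangement of $n\geq3$ curves has at most $2n-2$ digons.
\end{unthm}

Felsner and Scheucher \cite{FStri} already bounded the number of edges
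between two triangles by flipping triangles so as to produce digons. We use
the same device, but we cannot afford any loss in the constant. Poles play
no role in this section.

\begin{lemma}\label{lem:convert}
Suppose that no curve of $\A$ bounds tight lenses on both of its sides, and
that $\A$ has a split lens. Then there is a flip which increases the number
of digons and does not decrease the number of tight lenses.
\end{lemma}

\begin{proof}
Call two triangles \emph{neighbours} if they share an edge. Consider two
neighbours whose common edge lies on a curve $b$. If one of them has a
further neighbour, it forms with that neighbour a split lens which is
bounded by $b$ and lies on its own side of $b$. By hypothesis this cannot
happen for both. Hence there is a triangle $T$ which has at least one
neighbour, and none of whose neighbours has any neighbour other than $T$.

Flipping $T$ turns each split lens containing $T$ into a digon. To finish,
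we show that no cell $U$ of any other tight lens has a vertex in common with
$T$, so that all other tight lenses are unaffected.

Suppose $U$ does have such a vertex. A neighbour of $T$ lies in no other
tight lens, and a digon shares no edge with a triangle. So $U$ is opposite
to $T$ at a vertex $v$, where two curves $b$ and $c$ cross. The remaining
two cells at $v$ each share an edge with both $T$ and $U$. Neither is a
triangle. This follows from Observation~\ref{obs:adjacent} if $U$ is a
digon, and from the choice of $T$ if $U$ is a triangle.

The neighbour of $T$ therefore lies across the edge of $T$ not incident to
$v$, and so the lens of $b$ and $c$ containing $T$ is split. In the same
way, the lens of $b$ and $c$ containing $U$ is split or is equal to the
digon $U$. These are two tight lenses on different sides of $b$, contrary to
the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
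We prove the bound for all arrangements other than the Krupp triple. It
holds for the NonKrupp triple, which has three tight lenses. Take a
counterexample $\A$ with $n$ as small as possible and, subject to that, with
as many digons as possible. Then $n\geq4$.

Suppose some curve $f$ bounds tight lenses on both sides. By
Lemma~\ref{lem:sides} it bounds exactly two tight lenses, and it splits a
lens. So $\A-f$ has a digon and is not the Krupp triple. Every tight lens of
$\A$ which is not bounded by $f$ is a tight lens of $\A-f$. Thus $\A$ has at
most $(2(n-1)-2)+2=2n-2$ tight lenses, a contradiction.

So there is no such curve. If $\A$ had a split lens,
Lemma~\ref{lem:convert} would give a counterexample with more digons. Hence
all tight lenses of $\A$ are digons, and by the theorem quoted above there
are at most $2n-2$ of them.
\end{proof}

\begin{remark}
Theorem~\ref{thm:count} is best possible, since the bound on digons is
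attained \cite{grunbaum,digons}. It is also only just strong enough for our
purpose. With $2n$ in place of $2n-2$, every curve might have two pins, and
these could block both of the triangles provided by (S1).
\end{remark}

\section{Further generalizations}\label{sec:further}

\subsection{Arrangements with few digons}
Theorem~\ref{thm:reduce} makes no assumption on the initial number of
digons. Combined with Lemma~\ref{lem:great} as in Section~\ref{sec:great},
it gives the following.

\begin{theorem}\label{thm:valley}
Any two arrangements of $n$ pseudocircles are joined by a path in the flip
graph along which the number of digons first decreases weakly to zero and
then increases weakly. For two cylindrical arrangements, such a path exists
within the cylindrical class.
\end{theorem}

In particular, for every $k\geq0$ the flip graph of arrangements with at
most $k$ digons is connected, and so is that of cylindrical arrangements
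with at most $k$ digons. The case $k=0$ is Theorem~\ref{thm:connected}. For
$k\geq2n-2$ there is no restriction, and we recover the spherical form of
the two connectivity theorems of \cite{flips}.

\subsection{Enumeration}
Theorem~\ref{thm:connected} shows that all digon-free arrangements of $n$
pseudocircles can be listed by a graph search which starts at one
arrangement of great circles and flips only unblocked triangles. The search
never has to visit an arrangement with digons. By
Theorem~\ref{thm:valley}, the same applies to arrangements with at most $k$
digons, if we allow all flips which respect this bound.

\begin{remark}
Two questions are not answered by our proof. First, the flip graph of all
arrangements has diameter $\Theta(n^3)$ \cite{flips}, but the repeated use
of Lemma~\ref{lem:lift} gives no polynomial bound in the digon-free case.
Second, one may strengthen the conjecture of Felsner and Scheucher by
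marking a single cell as unbounded and forbidding its flip. We have proved
this only for arrangements in which the marked cell contains one of two
poles.
\end{remark}

\end{document}
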